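\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[nottoc]{tocbibind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Rep{\mathrm{Rep}}
\def\Irr{\mathrm{Irr}}
\def\Nrd{\mathrm{Nrd}}
\def\ind{\mathrm{ind}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\ord{\mathrm{ord}}
\def\lcm{\mathrm{lcm}}
\def\scs{\mathrm{sc}}
\def\bZ{\mathbb{Z}}
\def\Zl{\overline{\mathbb{Z}}_{\ell}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fb{\mathfrak{b}}
\def\units{\mathfrak{o}_F^{\times}}
\def\po{^{\prime 0}}

\begin{document}

\title{Block decomposition of $\mathrm{Rep}_k(\mathrm{SL}_m(D))$}
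\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra over a non-archimedean local field $F$ of residual characteristic $p$, and let $\ell\neq p$ be a prime. We determine the blocks of the category of smooth representations of $\SL_m(D)$ and of its Levi subgroups, in characteristic $\ell$ and over $\Zl$, with no condition on $p$, $\ell$, $m$ or $D$. A closed formula on the Galois side says which inertial supercuspidal classes share a block. On the way we prove that supercuspidal support is unique for these groups. We deduce a numerical criterion for the blocks of $\SL_n(F)$ to be single inertial classes, and we show that the supercuspidal blocks of Levi subgroups do not index the blocks of $\SL_4(F)$ in general.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$, whose residue field has $q$ elements and characteristic $p$, and a prime $\ell\neq p$. We write $k=\overline{\mathbb{F}}_\ell$ and $K=\overline{\mathbb{Q}}_\ell$. Larger algebraically closed fields of characteristic $\ell$ are treated in Remark \ref{rem:field}. For a connected reductive $p$-adic group $\cG$ and a ring $R$, the category of smooth $R$-representations of $\cG$ is denoted by $\Rep_R(\cG)$. A \textbf{block} is an indecomposable direct factor of this category, and a \textbf{block decomposition} expresses the category as a product of blocks.

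By Bernstein \cite{Be}, the blocks of $\Rep_K(\cG)$ are indexed by the inertial classes of cuspidal pairs. Over $k$, the inertial classes of supercuspidal pairs index the blocks of $\GL_n(F)$ (\cite{V1}, \cite{He}) and of its inner forms (\cite{SS1}). For other groups even the uniqueness of supercuspidal support can fail (\cite{D3}).

The group $\SL_n(F)$ has been studied by Cui, who proved in \cite{C1} that its supercuspidal supports are unique. The main theorem of \cite{C2} decomposes $\Rep_k(\SL_n(F))$ according to the $\GL_n(F)$-orbits of inertial supercuspidal classes. These factors need not be blocks. The same paper finds the supercuspidal blocks, shows that one of them may contain two inertial classes, and conjectures that all blocks are given by the conjugacy classes of supercuspidal blocks of Levi subgroups. The closest result to ours is \cite{C3}, where Cui constructs the blocks, together with projective generators, when $p$ does not divide the order of the Weyl group. For $\SL_n(F)$ this means $p>n$, and the answer is expressed through types and the $\ell$-blocks of certain disconnected finite reductive groups. For general groups, again under a tameness assumption, Dat and Fintzen \cite{DF} determine the coarser decomposition into $\overline{\bZ}[1/p]$-blocks.

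In this article we find the blocks for every $p$ and for every inner form, and we give them by a closed formula.

\subsection{Main results}
\label{sec:main}

Let $D$ be a central division $F$-algebra of dimension $d^2$. Let $G$ be a Levi subgroup of $\GL_m(D)$, and $G'=G\cap\SL_m(D)$. The reduced norm identifies $G/G'$ with $F^\times$, so $F^\times$ acts on the inertial classes and on the blocks of $G'$.

\begin{thm}[Theorem \ref{thm:support}]
The supercuspidal support of an irreducible $k$-representation $\pi'$ of $G'$ is unique up to $G'$-conjugacy.
\end{thm}

For $D=F$ this is the result of \cite{C1}. We write $\scs(\pi')$ for the inertial class of this support.

Let $\fs=[L,\sigma]$ be an inertial class of cuspidal pairs of $G$, over $k$ or $K$. Let $\Omega(\fs)$ be the set of $G'$-inertial classes $[L',\sigma']$, where $L'=L\cap G'$ and $\sigma'$ is an irreducible summand of $\sigma|_{L'}$. It is a finite $F^\times$-orbit, and we denote by $H_\fs\subset F^\times$ the stabiliser of its elements. A class $\fs$ over $K$ \textbf{reduces to} a supercuspidal class $\fb$ over $k$ if, for $\sigma$ integral, the reduction of $\sigma$ has supercuspidal support in $\fb$. We put
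$$N_\fb=\langle\, H_\fs : \fs\text{ reduces to }\fb\,\rangle\subset F^\times .$$

\begin{thm}[Theorem \ref{thm:blocks}]
\label{thm:B}
There is a block decomposition
$$\Rep_k(G')\cong\prod_{\fb}\ \prod_{C\in N_\fb\backslash\Omega(\fb)}\Rep_k(G')_C ,$$
where $\fb$ runs over the inertial supercuspidal classes of $G$ up to twist by characters of $F^\times$. A representation lies in $\Rep_k(G')_C$ if and only if $\scs(\pi')\in C$ for all its irreducible subquotients $\pi'$. The same set indexes the blocks of $\Rep_{\Zl}(G')$.
\end{thm}

We now make $N_\fb$ explicit. Write $\fb=[M,\bigotimes_i\tau_i^{\otimes r_i}]$, where two tensor factors are grouped together exactly when they are inertially equivalent and lie in the same general linear factor of $G$. Each $\tau_i$ has a distinguished lift to $K$, unique up to unramified twist (Lemma \ref{lem:lift}). This lift corresponds to an irreducible representation $\varphi_i$ of the Weil group. The restriction of $\varphi_i$ to inertia is the sum of the $f_i$ distinct Frobenius conjugates of an irreducible representation $\iota_i$. Let $\ord_N(x)$ be the order of $x$ in $(\bZ/N)^\times$, and put
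\begin{gather*}
s_i=\frac{d}{\gcd(d,\dim\varphi_i)},\qquad a_i=\max\{a\geq0:\ \ord_{\ell^a}(q^{f_is_i})\leq r_i\},\\
g_i=\gcd\big(f_i,\ \ord_{\ell^{a_i}}(q)\big).
\end{gather*}
Let $X(\varphi_i)$ be the group of $K$-characters $\chi$ of $F^\times$ with $\varphi_i\otimes\chi\cong\varphi_i$. For such a $\chi$, define $v_i(\chi)\in\bZ/f_i$ by $\iota_i\otimes\chi\cong\mathrm{Fr}^{v_i(\chi)}\iota_i$. Finally let $S_\fb=\Hom(F^\times/H_\fb,K^\times)$.

\begin{thm}[Theorem \ref{thm:formula}]
\label{thm:C}
The group $S_\fb$ is the subgroup of $\bigcap_iX(\varphi_i)$ defined by the commutator relations of Proposition \ref{prop:char0}, and it is the whole intersection when $D=F$. The group $N_\fb$ contains $H_\fb$, and the characters of $F^\times/N_\fb$ form the kernel of
$$v=(v_i)_i:\ S_\fb\longrightarrow\prod_i\bZ/g_i .$$
Hence $\Omega(\fb)$ is divided into $|\ker v|$ blocks, each containing $|\mathrm{im}\,v|$ inertial classes.
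\end{thm}

\begin{cor}[Corollary \ref{cor:criterion}]
Let $e=\ord_\ell(q)$. Every block of $\Rep_k(\SL_n(F))$ is a single inertial supercuspidal class if and only if $e>n$ or $\gcd\big(e,n,q(q-1)\big)=1$.
\end{cor}

The integers $g_i$ depend on the multiplicities $r_i$. For this reason the conjecture of \cite{C2} fails: Example \ref{ex:final} gives a counterexample in $\SL_4(F)$ for every $F$.

\subsection{Structure of this paper}

Section \ref{sec:prelim} collects the known results on $\GL_m(D)$ that we use. We need no types or covers for $G'$, and this is why $p$ plays no role.

In Section \ref{sec:blocks} we prove the uniqueness of supercuspidal support. Whittaker models are not available for inner forms, and restriction to $G'$ has multiplicities, so we work with groups lying between $G'$ and $G$. We then describe the blocks of any reductive group through congruences between Bernstein components. This step rests on the finiteness theorem of Dat, Helm, Kurinczuk and Moss \cite{DHKM}. The idea of reading blocks from a graph of inertial classes is taken from Helm, Kurinczuk, Skodlerack and Stevens \cite{HKSS}. Theorem \ref{thm:B} follows from these two results.

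Section \ref{sec:stab} computes $H_\fb$ and $N_\fb$, and ends with the examples.

\section{Preliminary}
\label{sec:prelim}

\subsection{Notations}

The groups $G$ and $G'$ are as in Section \ref{sec:main}. Unless stated otherwise, representations are smooth and have coefficients in $k$ or $K$. A \textbf{constituent} is an irreducible subquotient.

\begin{itemize}
\item For subgroups $A\subset G$ and $H\subset F^\times$, we put $A_H=\{a\in A:\Nrd(a)\in H\}$ and $A'=A\cap G'$. The conjugate of a representation $\pi$ by $g$ is $g\pi$.
\item For a Levi subgroup $L=\prod_j\GL_{m_j}(D)$ of $G$, the subgroup $L^0$ consists of the elements all of whose components have unit reduced norm, and $L\po=L'\cap L^0$. We have $\Nrd(L)=F^\times$, $\Nrd(L^0)=\units$ and $G=G'L$. The unramified characters of $L$ (resp. $L'$) are those trivial on $L^0$ (resp. $L\po$). Each unramified character of $L'$ extends to one of $L$.
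\item Characters of $F^\times$ are viewed as characters of subgroups of $G$ through $\Nrd$, and of the Weil group $W_F$ through class field theory. A $k$-character $\eta$ has finite order, and $\tilde\eta$ is its lift of the same order.
\item $i_P$ and $r_P$ are normalised parabolic induction and restriction. We use the same symbols for $G$, $G_H$ and $G'$. These groups have the same flag varieties, and the functors commute with restriction from one to another.
\item The reduction modulo $\ell$ of an integral representation is always semisimplified.
\end{itemize}

An irreducible representation is \textbf{cuspidal} if its proper Jacquet modules vanish. It is \textbf{supercuspidal} if it is not a constituent of any $i_P\rho$ with $P$ proper and $\rho$ irreducible. A supercuspidal pair $(M,\tau)$ is in the \textbf{supercuspidal support} of $\pi$ if $\pi$ is a constituent of $i_P\tau$ for some $P$ with Levi factor $M$. The \textbf{inertial class} $[L,\sigma]$ of a cuspidal pair is its class up to conjugation and unramified twist.

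\begin{lem}
\label{lem:clifford}
\begin{enumerate}
\item Every irreducible representation of $L'$ occurs in an irreducible representation of $L$. An irreducible representation of $L$ is semisimple of finite length on $L'$ and on $L\po$.
\item Let $B\subset A$ be closed normal subgroups of $L$ containing $L\po$, with $A/B$ abelian. Let $V_1,V_2$ be irreducible representations of $A$ which occur in irreducible representations of $L$. Then $A$ permutes the isotypic components of $V_1|_B$ transitively, with open stabiliser, and $V_1$ is induced from any one of them. If $V_1|_B$ and $V_2|_B$ have a common constituent, then $V_2\cong V_1\otimes\eta$ for a character $\eta$ of $A/B$.
\item If moreover $[A:B]$ is finite and $V_1=\ind_B^AV$, then $V$ is irreducible and its conjugates under $A/B$ are pairwise non-isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is in \cite[\S\S2--3]{HV}. Let $Z(L)$ be the centre of $L$. Since $L/Z(L)L'$ is compact, an irreducible representation of $L$ is finitely generated over $L'$. So it has a maximal proper $L'$-subrepresentation $W$, which is finitely generated because the category is noetherian \cite{DHKM}. An open subgroup of $L$ fixing generators of $W$ stabilises $W$. Thus $W$ has finitely many $L$-conjugates, and their intersection is zero. This proves the statement on $L'$. The one on $L\po$ follows, as $Z(L')L\po$ has finite index in $L'$.

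The rest is Clifford theory. The character $\eta$ comes from an eigenvector of $A/B$ in the finite-dimensional space $\Hom_B(V_1,V_2)$, and (3) follows from Mackey's formula and Schur's lemma.
\end{proof}

Let $\sigma'$ be a constituent of $\sigma|_{L'}$, with $\sigma$ irreducible. The lemma shows that $\sigma'$ is cuspidal (resp. supercuspidal) if and only if $\sigma$ is. For cuspidal classes, it shows that $\Omega(\fs)$ and $\Omega(\ft)$ meet if and only if $\ft$ is a twist of $\fs$ by a character of $F^\times$, and that they then coincide. If $\fs=[L,\sigma]$ and $\sigma\po$ is a constituent of $\sigma|_{L\po}$, it also gives
\begin{equation}
\label{eq:stab}
H_\fs=\Nrd\{x\in N_G(L):\ x\sigma\po\cong\sigma\po\}.
\end{equation}

\subsection{Cuspidal representations of $\GL_m(D)$}

We recall results of M\'inguez and S\'echerre. Parts (1)--(3) below are in \cite[\S\S6--8]{MS1}, see especially Th\'eor\`emes 6.11, 6.14 and 8.16. Part (4) is in \cite[\S\S2--3]{MS2}, and its assertion on supercuspidality is in \cite[\S6]{MS1}.

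\begin{prop}
\label{prop:MS}
\begin{enumerate}
\item The supercuspidal support of an irreducible $k$-representation of $G$ is unique up to conjugacy. For a cuspidal representation of $\GL_m(D)$, it consists of unramified twists of one supercuspidal representation. Every supercuspidal $k$-representation lifts to $K$.
\item If $(M,\tau)$ is a supercuspidal pair of $G$ over $k$, then $i_P\tau$ has at most one cuspidal constituent, counted with multiplicity.
\item If $(M,\tau)$ is a cuspidal pair of $G$, then $i_P(\tau\otimes\psi)$ is irreducible for $\psi$ in a dense open subset of the torus of unramified characters of $M$.
\item An irreducible cuspidal representation $\sigma$ of $L$ contains a maximal simple type $(J,\lambda)$, and each such type is contained in some $\sigma$. The intertwining set of $\lambda$ in $L$ is its normaliser $\mathbf{J}$, we have $\mathbf{J}\cap L^0=J$, and $\sigma$ is compactly induced from an extension of $\lambda$ to $\mathbf{J}$. The reduction of a maximal simple $K$-type is a maximal simple $k$-type.

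Moreover $J$ has a normal pro-$p$ subgroup $J^1$ such that $J/J^1$ is a product of finite general linear groups, and $\lambda=\kappa\otimes\lambda_0$. Here $\kappa|_{J^1}$ is irreducible, and $\lambda_0$ is a cuspidal representation of $J/J^1$, which is supercuspidal if $\sigma$ is.
\end{enumerate}
\end{prop}

For $\sigma$ irreducible cuspidal, $\sigma^0$ always denotes a constituent of $\sigma|_{L^0}$.

\begin{lem}
\label{lem:zero}
The restriction $\sigma|_{L^0}$ is multiplicity-free. If $\sigma$ is an integral $K$-representation, then the reduction of $\sigma^0$ is irreducible.
\end{lem}

\begin{proof}
By Mackey's formula, $\sigma|_{L^0}$ is a sum of $[L:\mathbf{J}L^0]$ conjugates of $\ind_J^{L^0}\lambda$, and its endomorphism algebra has dimension $[L:\mathbf{J}L^0]$. As it is semisimple, these conjugates are irreducible and pairwise non-isomorphic. The same applies to the reduction of $\lambda$.
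\end{proof}

In particular the constituents of the reduction of $\sigma$ are unramified twists of one another. So each class $\fs$ over $K$ reduces to exactly one class $\fb$.

\subsection{Parameters}

Let $I\subset W_F$ be the inertia group, $I^\ell$ the kernel of its projection onto $\bZ_\ell$, and $\mathrm{Fr}$ a Frobenius element. Fix an isomorphism $K\cong\mathbb{C}$. The Jacquet--Langlands transfer of an irreducible cuspidal $K$-representation $\sigma$ of $\GL_m(D)$ has Langlands parameter $\varphi_\sigma\otimes\mathrm{Sp}_s$, where $\varphi_\sigma$ is an irreducible representation of $W_F$ and $\mathrm{Sp}_s$ is the special representation of dimension $s$.

For $\rho=\sigma$ or $\rho=\varphi_\sigma$, let $X(\rho)$ be the finite group of characters $\chi$ of $F^\times$ for which there is an isomorphism $T_\chi:\rho\otimes\chi\to\rho$. The commutator $T_\chi T_\eta T_\chi^{-1}T_\eta^{-1}$ is a scalar, denoted by $\langle\chi,\eta\rangle_\rho$.

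\begin{prop}
\label{prop:param}
\begin{enumerate}
\item The map $\sigma\mapsto\varphi_\sigma$ is a bijection from the irreducible cuspidal $K$-representations of all the groups $\GL_m(D)$, $m\geq1$, to the irreducible $K$-representations of $W_F$. It commutes with twists, and $md=s\dim\varphi_\sigma=\lcm(d,\dim\varphi_\sigma)$.
\item Suppose that $\sigma_1$ and $\sigma_2$ reduce to the classes of $\tau_1^{\otimes r_1}$ and $\tau_2^{\otimes r_2}$. Then $\tau_2$ is an unramified twist of $\tau_1$ if and only if $\varphi_{\sigma_1}|_{I^\ell}$ and $\varphi_{\sigma_2}|_{I^\ell}$ have a common constituent.
\item There is an integer $h$ prime to $d$, depending only on $D$, such that $\langle\chi,\eta\rangle_\sigma=\langle\chi,\eta\rangle_{\varphi_\sigma}^{mh}$ for $\chi,\eta\in X(\sigma)=X(\varphi_\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) combines the local Langlands correspondence with the Jacquet--Langlands correspondence \cite{DKV}, \cite{Ba}.

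Two discrete series have the same inertial supercuspidal support modulo $\ell$ if and only if their transfers to $\GL_n(F)$ do \cite[\S6]{SS2}. For $\GL_n(F)$ this holds if and only if the parameters are isomorphic on $I^\ell$ (\cite{V2}, see \cite[\S1]{D2}). We obtain (2) by applying this to the two discrete series of $\GL_{m_1m_2}(D)$ built from $\sigma_1$ and $\sigma_2$, where $\sigma_j$ is a representation of $\GL_{m_j}(D)$.

Part (3) is due to Hiraga and Saito \cite[Lemma 12.5]{HS}, and to Aubert, Baum, Plymen and Solleveld \cite[\S3]{ABPS1} when $F$ has positive characteristic. They show that the cocycle of the operators $T_\chi$ on $\sigma$ is the cocycle of the corresponding elements of $\SL_{md}(\mathbb{C})$, pushed forward by the Kottwitz character $z\mapsto z^{mh}$ of the centre.
\end{proof}

Note that $\langle\chi,\eta\rangle_{\varphi_\sigma}^{m}$ is a $d$-th root of unity, since $\dim\varphi_\sigma$ divides $md$. So $h$ can be dropped when we test whether a product of such commutators is trivial.

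An irreducible representation of $W_F$ restricts to $I$ as the sum of one Frobenius orbit of irreducible representations. Every orbit occurs, and it determines the representation up to unramified twist. For $\varphi_\sigma$, the size $f$ of the orbit is the number of unramified characters in $X(\sigma)$. By Lemma \ref{lem:zero} it is also the length of $\sigma$ on $\GL_m(D)^0$.

\begin{lem}
\label{lem:shift}
Let $\iota$ be a constituent of $\varphi_\sigma|_I$, and $\chi$ a $K$-character of $F^\times$. Then $\sigma^0\otimes\chi\cong\sigma^0$ if and only if $\iota\otimes\chi\cong\mathrm{Fr}^u\iota$ for an integer $u$ such that $f$ divides $mu$.
\end{lem}

\begin{proof}
Both conditions depend only on $\chi|_{\units}$, and both imply that $\sigma\otimes\chi$ is an unramified twist of $\sigma$. So we may assume that $\chi\in X(\sigma)$, and then $\iota\otimes\chi\cong\mathrm{Fr}^u\iota$ for some $u$. Let $\eta\in X(\sigma)$ be unramified of order $f$. The eigenspaces of $T_\eta$ on $\sigma$ are the $f$ conjugates of $\sigma^0$. Hence $\sigma^0\otimes\chi\cong\sigma^0$ if and only if $\langle\chi,\eta\rangle_\sigma=1$. The eigenspaces of $T_\eta$ on $\varphi_\sigma$ are the $\mathrm{Fr}^j\iota$, so $\langle\chi,\eta\rangle_{\varphi_\sigma}=\eta(\mathrm{Fr})^{\pm u}$. We conclude by Proposition \ref{prop:param}(3).
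\end{proof}

Let $\alpha$ be an irreducible $K$-representation of $I^\ell$, and $I_\alpha$ its stabiliser in $I$. The pro-order of $I^\ell$ is prime to $\ell$, so $\alpha$ has a unique extension to $I_\alpha$ whose determinant has order prime to $\ell$ \cite[Corollary 8.16]{Is}. This extension induces to an irreducible representation $\iota$ of $I$, which we call \textbf{$\ell$-regular}. By Clifford theory, the irreducible representations of $I$ containing $\alpha$ are the $\iota\otimes\xi$, with $\xi$ a character of $I/I^\ell$. The group $I_\alpha$ is normal in $W_F$. If $f$ is the size of the Frobenius orbit of $\iota$, then
\begin{equation}
\label{eq:inertia}
\mathrm{Fr}^u\iota\otimes\xi_1\cong\mathrm{Fr}^v\iota\otimes\xi_2\iff u\equiv v \bmod f\ \text{ and }\ \xi_1|_{I_\alpha}=\xi_2|_{I_\alpha}.
\end{equation}

We call a cuspidal $K$-representation of a Levi subgroup $\ell$-regular if the parameter of each of its factors contains an $\ell$-regular $\iota$. This property is preserved by unramified twists, and by twists by characters of order prime to $\ell$.

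Keep $\iota$ as above. Let $\sigma_\xi$ be an integral cuspidal representation whose parameter contains $\iota\otimes\xi$, and let $\GL_{m_\xi}(D)$ be its group. Let $N$ be the order of $\xi|_{I_\alpha}$, which can be any power of $\ell$. The Frobenius acts on $\xi$ by the $q^{\pm1}$-th power. So by (\ref{eq:inertia}) the orbit of $\iota\otimes\xi$ has size $\lcm(f,\ord_N(q))=fc$, where $c=\ord_N(q^f)$. Let $m_1$ and $s$ be the integers attached to $\sigma_1$, the case of trivial $\xi$. They are coprime, and Proposition \ref{prop:param}(1) gives
\begin{equation}
\label{eq:degree}
m_\xi=m_1\,\frac{c}{\gcd(c,s)}=m_1\,\ord_N(q^{fs}).
\end{equation}

\begin{lem}
\label{lem:lift}
Every supercuspidal $k$-representation $\tau$ of $\GL_m(D)$ has an $\ell$-regular lift $\tilde\tau$. Up to unramified twist, $\tau\mapsto\tilde\tau$ is a well-defined bijection onto the $\ell$-regular cuspidal representations.
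\end{lem}

\begin{proof}
By Proposition \ref{prop:MS}(1), $\tau$ has a lift, which we can write as $\sigma_\xi$. By Proposition \ref{prop:param}(2), $\sigma_1$ reduces to the class of some $\tau^{\otimes r}$, so $m_1=rm_\xi$. Then (\ref{eq:degree}) forces $r=1$, and the reduction of $\sigma_1$ is a sum of $b\geq1$ unramified twists of $\tau$. Comparing lengths on $\GL_m(D)^0$ by Lemma \ref{lem:zero}, we get $f=bfc$. Hence $b=1$, and an unramified twist of $\sigma_1$ lifts $\tau$. The last assertion follows from Proposition \ref{prop:param}(2), since each $\alpha$ lies in exactly one $\ell$-regular $\iota$.
\end{proof}

\section{Block decomposition}
\label{sec:blocks}

\subsection{Supercuspidal support}

\begin{lem}
\label{lem:parabolic}
Let $(M,\tau)$ be a cuspidal pair of $G$ over $k$, and $H$ an open subgroup of finite index of $F^\times$. Suppose that $\tau=\ind_{M_H}^M\tau_H$. Then the semisimplification of the representation $i_P\tau_H$ of $G_H$ does not depend on the parabolic subgroup $P$ with Levi factor $M$.
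\end{lem}

\begin{proof}
By Lemma \ref{lem:clifford}(3), $Z(M)\subset M_H$. Let $P_1,P_2$ be two parabolic subgroups, and put $\Pi_j(\psi)=i_{P_j}(\tau_H\otimes\psi)$ for $\psi$ unramified. This representation induces to $i_{P_j}(\tau\otimes\psi)$ on $G$, so it is irreducible for generic $\psi$ by Proposition \ref{prop:MS}(3).

By the geometric lemma, $r_{P_2}\Pi_1(\psi)$ has a filtration with quotients $w(\tau_H\otimes\psi)$, for $w\in N_{G'}(M)/M'$. For generic $\psi$ the action of $Z(M)$ splits off the term $w=1$. Frobenius reciprocity then gives $\Pi_1(\psi)\cong\Pi_2(\psi)$.

For an open pro-$p$ subgroup $U\subset G_H$, the characteristic polynomial of a Hecke operator on $\Pi_j(\psi)^U$ depends regularly on $\psi$. It is therefore independent of $j$ for every $\psi$. We conclude by the Brauer--Nesbitt theorem.
\end{proof}

\begin{thm}
\label{thm:support}
Two pairs $(M_1',\tau_1')$ and $(M_2',\tau_2')$ in the supercuspidal support of an irreducible $k$-representation $\pi'$ of $G'$ are $G'$-conjugate.
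\end{thm}

\begin{proof}
Some Jacquet module of $\pi'$ has a cuspidal constituent $\rho'$, on a Levi subgroup $L'$. By the geometric lemma, a $G'$-conjugate of each pair lies in the supercuspidal support of $\rho'$. Replacing $G$ by $L$, we may assume that $\pi'$ is cuspidal.

Choose irreducible representations $\pi$ of $G$ and $\tau_j$ of $M_j$ containing $\pi'$ and $\tau_j'$. Some constituent of the representation induced from $\tau_j$ contains $\pi'$, so it is a twist of $\pi$. After twisting $\tau_j$, we may assume that it is $\pi$. We now use Proposition \ref{prop:MS}(1) and $G=G'M_2$. After conjugating the second pair under $G'$, we have $(M_1,\tau_1)=(M_2,\tau_2)=:(M,\tau)$, and $\tau_2'=g\tau_1'$ for some $g\in M$.

Let $M_H$ be the stabiliser of $\tau_1'$ in $M$, and $\tau_H$ the $\tau_1'$-isotypic component of $\tau$. Then $\tau=\ind_{M_H}^M\tau_H$ and $i_P\tau=\ind_{G_H}^Gi_P\tau_H$. By Lemma \ref{lem:parabolic} the choice of $P$ will not matter. Some constituent $\pi_H$ of $i_P\tau_H$ contains $\pi'$, and it is therefore cuspidal. Induction from $G_H$ to $G$ preserves the vanishing of Jacquet modules. So Proposition \ref{prop:MS}(2) shows that $\pi_H$ is the only cuspidal constituent of $i_P\tau_H$, and that $\pi=\ind_{G_H}^G\pi_H$.

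The same argument for $\tau_2'$ shows that $g\pi_H$ contains $\pi'$. Hence $g\pi_H\cong\pi_H\otimes\eta$ for a character $\eta$ of $F^\times$, and inducing gives $\pi\cong\pi\otimes\eta$. By Proposition \ref{prop:MS}(1), $\tau\otimes\eta\cong w\tau$ for some $w\in N_{G'}(M)$. Restricting to $M_H$, we find $y\in M$ such that
\begin{equation}
\label{eq:yw}
\tau_H\otimes\eta\cong yw\tau_H .
\end{equation}
By Lemma \ref{lem:parabolic}, $i_P(w\tau_H)$ and $i_P\tau_H$ have the same constituents. Applying $i_P$ to (\ref{eq:yw}) and taking cuspidal constituents, we get $\pi_H\otimes\eta\cong y\pi_H$. Thus $g\pi_H\cong y\pi_H$, and Lemma \ref{lem:clifford}(3) gives $g\in yM_H$. It follows that $\tau_2'\cong y\tau_1'$. Finally we restrict (\ref{eq:yw}) to $M'$ and obtain
$$\tau_1'\cong yw\tau_1'\cong(ywy^{-1})\tau_2',$$
where $ywy^{-1}\in G'$.
\end{proof}

\subsection{Linked inertial classes}

In this subsection $\cG$ is any connected reductive $p$-adic group. For an inertial class $\fs=[L,\sigma]$ of $\cG$ over $K$, let $\Irr_k(\fs)$ be the set of constituents of the reductions of the integral irreducible representations in the Bernstein component of $\fs$. An irreducible representation is integral if and only if its cuspidal support is \cite[\S1]{DHKM}. So, if $\sigma$ is integral with reduction $\bar\sigma$, then $\Irr_k(\fs)$ is the set of constituents of the $i_P(\bar\sigma\otimes\psi)$, with $\psi$ an unramified $k$-character. Any $P$ with Levi factor $L$ can be used.

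We call \textbf{linkage} the equivalence relation on inertial classes generated by the condition $\Irr_k(\fs)\cap\Irr_k(\ft)\neq\emptyset$. The following statement is in the spirit of \cite{HKSS}, and we prove it in the form we need.

\begin{prop}
\label{prop:link}
The categories $\Rep_{\Zl}(\cG)$ and $\Rep_k(\cG)$ have block decompositions indexed by the linkage classes $\cT$. The irreducible $k$-representations in the block of $\cT$ are the elements of $\bigcup_{\fs\in\cT}\Irr_k(\fs)$.
\end{prop}

\begin{proof}
The depth decomposition writes $\Rep_{\bZ[1/p]}(\cG)$ as a product of categories, each having a finitely generated projective generator \cite[Appendice A]{D1}. We work in one factor. Let $\cO$ be the ring of integers of a finite extension of $\mathbb{Q}_\ell$, with uniformiser $\varpi$. We enlarge $\cO$ when necessary. There is a torsion-free $\cO$-algebra $A$ such that, over any $\cO$-algebra $R$, our factor is the category of $A\otimes R$-modules. By the main theorem of \cite{DHKM}, $A$ is a finite module over its centre $Z$, and $Z$ is a finitely generated $\cO$-algebra. We may assume that $A[1/\ell]$ contains the idempotents of the finitely many Bernstein components of our factor. For a set $\cT$ of components, let $e_\cT$ be the sum of their idempotents.

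\emph{Step 1. A central idempotent $\varepsilon$ of $A\otimes k$ acts by the same scalar on all the elements of $\Irr_k(\fs)$.}

We may assume that $\varepsilon\in A/\varpi$. Lift it to an idempotent $\hat\varepsilon$ of the $\varpi$-adic completion $\hat A$. The modules $\hat\varepsilon\hat A(1-\hat\varepsilon)$ and $(1-\hat\varepsilon)\hat A\hat\varepsilon$ are separated and vanish modulo $\varpi$, so $\hat\varepsilon$ is central. It acts by $0$ or $1$ on a lattice in an integral irreducible representation. Hence $\varepsilon$ acts by a scalar on the reduction of such a representation.

The lifts $\tilde\psi$ of a given unramified $k$-character $\psi$ are Zariski dense among the unramified $K$-characters. By generic irreducibility, $i_P(\sigma\otimes\tilde\psi)$ is irreducible for one of them. So $\varepsilon$ acts on $i_P(\bar\sigma\otimes\psi)$ by a scalar $c(\psi)\in\{0,1\}$. Let $k[\Psi]$ be the ring of functions on the torus of unramified $k$-characters. On the invariants of $i_P(\bar\sigma\otimes k[\Psi])$ under a small open pro-$p$ subgroup, $\varepsilon$ is an idempotent matrix over the domain $k[\Psi]$. Its rank is constant, so $c(\psi)$ is constant.

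\emph{Step 2. For any set $\cT$, a simple module $S$ over $(e_\cT A)\otimes k$ lies in $\Irr_k(\fs)$ for some $\fs\in\cT$.}

The module $S$ is finite-dimensional, and we may assume that it is defined over $\cO/\varpi$. Let $\hat Z$ be the completion of $Z$ at the annihilator of $S$, and put $B=(e_\cT A)\otimes_Z\hat Z$. This ring is $\cO$-torsion-free and finite over the complete local ring $\hat Z$. It therefore has an idempotent $y$ which is non-zero on $S$ and zero on the other simple $B$-modules.

As $yB[1/\ell]\neq0$, there is a maximal ideal $\mathfrak{n}$ of $\hat Z[1/\ell]$ such that $y\neq0$ in $B[1/\ell]/\mathfrak{n}B[1/\ell]$. Since $\hat Z$ is complete local noetherian with finite residue field, its image in $\hat Z[1/\ell]/\mathfrak{n}$ is finite over $\cO$. So the image $\Lambda$ of $B$ in $B[1/\ell]/\mathfrak{n}B[1/\ell]$ is finite and free over $\cO$, and $y\Lambda$ is a non-zero direct summand. Hence $S$ is a constituent of $\Lambda/\varpi\Lambda$. It occurs in the reduction of a simple constituent of the $A\otimes K$-module $\Lambda\otimes K$. That constituent is an integral irreducible representation in a component belonging to $\cT$.

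\emph{Step 3.} Let $\cT$ be a linkage class. Put $A_1=A\cap e_\cT A$ and $A_2=A\cap(1-e_\cT)A$. The ring $A/(A_1+A_2)$ is killed by a power of $\ell$, and it is a quotient of both $e_\cT A$ and $(1-e_\cT)A$. By Step 2 it has no simple module over $k$, so it is zero. Thus $e_\cT\in A$. By Step 2, the simple modules of its reduction are those in the statement. By Step 1, this reduction is a primitive central idempotent. Finally $e_\cT$ is primitive over $\Zl$, because a non-zero central idempotent acts by $1$ on some $\Irr_k(\fs)$ and so has non-zero reduction.
\end{proof}

\subsection{Blocks of $\Rep_k(G')$}

Let $\fs=[L,\sigma]$ be an inertial class of $G$ over $K$ which reduces to $\fb$, with $\sigma$ integral. For $\fs'\in\Omega(\fs)$, Theorem \ref{thm:support} allows us to define
$$\Sigma(\fs')=\{\scs(\pi'):\ \pi'\in\Irr_k(\fs')\}\subset\Omega(\fb).$$

\begin{lem}
\label{lem:orbit}
\begin{enumerate}
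\item If $U$ is an open subgroup of $\units$ and $\sigma^0$ is induced from $L^0_U$, then $\Sigma(\fs')$ is contained in one $U$-orbit.
\item There is such a $U$ contained in $H_\fs$, and $\Sigma(\fs')$ is exactly one $H_\fs$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\fs'=[L',\sigma']$ with $\sigma'\subset\sigma|_{L'}$, and let $\sigma\po$ be a constituent of $\sigma'|_{L\po}$. Write $\sigma^0=\ind_{L^0_U}^{L^0}\sigma_U$. After conjugating $\sigma^0$ and $\sigma_U$ under $L$, we may assume that $\sigma_U$ contains $\sigma\po$. By Lemma \ref{lem:zero} the reduction of $\sigma_U$ is irreducible. Its constituents on $L\po$ are therefore conjugate under $L^0_U$.

The restriction $\sigma'|_{L\po}$ is a sum of $L'$-conjugates of $\sigma\po$. So every constituent $\rho'$ of the reduction of $\sigma'$ contains a constituent of the reduction of $\sigma\po$. By Lemma \ref{lem:clifford}(2), any two such $\rho'$ are $L^0_U$-conjugate up to an unramified twist. All the constituents of $i_P(\rho'\otimes\psi)$ have the supercuspidal support of $\rho'\otimes\psi$. This proves (1).

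For (2), take $L^0_U$ to be the stabiliser of $\sigma\po$ in $L^0$. Then $U\subset H_\fs$ by (\ref{eq:stab}). It remains to note that $H_\fs$ fixes $\fs'$, and hence stabilises $\Sigma(\fs')$.
\end{proof}

\begin{thm}
\label{thm:blocks}
The categories $\Rep_k(G')$ and $\Rep_{\Zl}(G')$ have block decompositions indexed by the $N_\fb$-orbits $C\subset\Omega(\fb)$, where $\fb$ runs over the inertial supercuspidal classes of $G$ up to twist by characters of $F^\times$. An irreducible $k$-representation $\pi'$ lies in the block of $C$ if and only if $\scs(\pi')\in C$.
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:link} to $G'$. The partition of the irreducible $k$-representations into blocks is the finest one for which each $\Irr_k(\fs')$ lies in one part.

Each fibre of $\scs$ is contained in some $\Irr_k(\fs')$. Indeed, let $\tau'\subset\tau|_{M'}$ be supercuspidal, and let $\tilde\tau$ lift $\tau$. Then $\tau'$ occurs in the reduction of some $\tilde\tau'\subset\tilde\tau|_{M'}$, and we take $\fs'=[M',\tilde\tau']$. So the blocks correspond to the finest partition of the inertial supercuspidal classes of $G'$ for which each $\Sigma(\fs')$ lies in one part.

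Suppose that $\fs'\in\Omega(\fs)$ and that $\Sigma(\fs')$ meets $\Omega(\fb)$. Then $\fs$ reduces to a twist $\fb\otimes\eta$. Replacing $\fs$ by $\fs\otimes\tilde\eta^{-1}$ does not change $\Omega(\fs)$, so we may assume that $\fs$ reduces to $\fb$. By Lemma \ref{lem:orbit}(2) and $F^\times$-equivariance, the sets $\Sigma(\fs')$ for $\fs'\in\Omega(\fs)$ are precisely the $H_\fs$-orbits in $\Omega(\fb)$. As $\fs$ varies, they generate the partition into $N_\fb$-orbits.
\end{proof}

\begin{rem}
\label{rem:field}
The results hold over any algebraically closed field $k_1\supset k$. The proof of Theorem \ref{thm:support} applies unchanged. A supercuspidal $k_1$-representation of $M$, hence also of $M'$, is an unramified twist of one defined over $k$, so the inertial classes are the same over both fields. The algebras $A\otimes k$ and $A\otimes k_1$ have the same central idempotents, as $k$ is algebraically closed. Lastly, for an unramified $k_1$-character $\psi$, the representation $i_P(\tau'\otimes\psi)$ is a quotient of $i_P(\tau'\otimes k[\Psi])\otimes k_1$, which lies in one block by the rank argument of Step 1.
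\end{rem}

\section{The stabiliser of a block}
\label{sec:stab}

We fix $\fb=[M,\tau]$ and an $\ell$-regular lift $\tilde\tau$ of $\tau$, and we put $\tilde\fb=[M,\tilde\tau]$.

\subsection{Inertial classes of $G'$}

We first show that $H_\fb$ can be computed in characteristic zero.

\begin{prop}
\label{prop:equal}
We have $H_\fb=H_{\tilde\fb}$.
\end{prop}

\begin{proof}
Let $\tilde\tau^0=\ind_J^{M^0}\tilde\lambda$ be a constituent of $\tilde\tau|_{M^0}$, with reduction $\tau^0=\ind_J^{M^0}\lambda$. For $x\in N_G(M)$ and a $k$-character $\eta$ of $F^\times$, we claim that
\begin{equation}
\label{eq:rigid}
x\tau^0\cong\tau^0\otimes\eta\ \Longrightarrow\ x\tilde\tau^0\cong\tilde\tau^0\otimes\tilde\eta .
\end{equation}
Indeed, $x\tau$ is then an unramified twist of $\tau\otimes\eta$. By Lemma \ref{lem:lift} the same is true of their $\ell$-regular lifts $x\tilde\tau$ and $\tilde\tau\otimes\tilde\eta$. So $x\tilde\tau^0$ and $\tilde\tau^0\otimes\tilde\eta$ are constituents of $x\tilde\tau|_{M^0}$ with the same reduction. They are isomorphic because $x\tau|_{M^0}$ is multiplicity-free.

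Write $\units=V\times\Delta$, where $\Delta$ is a finite $\ell$-group and $V$ has pro-order prime to $\ell$. Put $b=[M^0:JM^0_V]$. On $M^0_V$, the representation $\tau^0$ is a sum of $b$ conjugates of the representation induced from $\lambda|_{J_V}$, and likewise for $\tilde\tau^0$. We claim that
\begin{equation}
\label{eq:b}
\dim\End_{M^0_V}(\tau^0)=b\leq\dim\End_{M^0_V}(\tilde\tau^0).
\end{equation}
The inequality is clear. Suppose that $g\in M^0$ intertwines $\lambda|_{J_V}$. The group $J\cap gJg^{-1}$ acts on the space of intertwiners through an $\ell$-group, so it fixes a non-zero vector. Thus $g$ intertwines $\lambda$, and $g\in J$. By Mackey's formula, the left side of (\ref{eq:b}) is $b\cdot\dim\End_{J_V}(\lambda)$. Moreover $\End_{J_V}(\lambda)=\End_{J_V/J^1}(\lambda_0)$, and $\lambda_0$ is supercuspidal.

By Kleshchev and Tiep \cite[Theorem 1.1]{KT}, a supercuspidal $k$-representation of a finite general linear group has length prime to $\ell$ on the special linear group. Consider the subgroup of elements whose determinant has order prime to $\ell$. The quotient by it is a cyclic $\ell$-group, so the length on it is a power of $\ell$. This length divides the previous one, hence equals $1$. The group $J_V/J^1$ contains the product of these subgroups. So $\lambda_0$ is irreducible on it, which proves (\ref{eq:b}).

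Now decompose under the action of $V=M^0_V/M\po$:
$$\End_{M\po}(\tau^0)=\bigoplus_\eta\Hom_{M^0_V}(\tau^0\otimes\eta,\tau^0).$$
Here $\eta$ runs over the $k$-characters of $V$, extended to $F^\times$. If the term of $\eta$ is non-zero, then $\Delta$ fixes a non-zero vector in it. In that case $\tau^0\otimes\eta\cong\tau^0$, and the term has dimension $b$. By (\ref{eq:rigid}) and (\ref{eq:b}), the term of $\tilde\eta$ in $\End_{M\po}(\tilde\tau^0)$ has dimension at least $b$. Therefore
$$\dim\End_{M\po}(\tau^0)\leq\dim\End_{M\po}(\tilde\tau^0).$$
Both restrictions to $M\po$ are semisimple, so each side is a sum of squares of multiplicities. Such a sum strictly increases under reduction, unless the constituents remain irreducible and distinct. So reduction is a bijection between the isomorphism classes of constituents of $\tilde\tau^0|_{M\po}$ and of $\tau^0|_{M\po}$.

Let $\tilde\tau\po$ and $\tau\po$ correspond under this bijection, and let $x\in N_G(M)$. If $x$ fixes $\tilde\tau\po$, then it fixes $\tau\po$. Conversely, if $x$ fixes $\tau\po$, then $x\tau^0\cong\tau^0\otimes\eta$ for some $\eta$. By (\ref{eq:rigid}), $x\tilde\tau\po$ is a constituent of $\tilde\tau^0|_{M\po}$. Its reduction is $\tau\po$, so it is isomorphic to $\tilde\tau\po$. We conclude by (\ref{eq:stab}).
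\end{proof}

In characteristic zero, the Bernstein components of $\SL_m(D)$ are studied in \cite{ABPS2}. We need the following description of their stabilisers. Let $\fs=[L,\sigma]$ be a class over $K$, with $L=\prod_j\GL_{m_j}(D)$ and $\sigma=\bigotimes_j\sigma_j$. A \textbf{symmetry} of $\sigma$ consists of:
\begin{itemize}
\item a permutation $w$ of the factors induced by $N_G(L)$, and a character $\eta$ of $F^\times$, such that $\sigma_{w(j)}$ is an unramified twist of $\sigma_j\otimes\eta$ for all $j$;
\item for each cycle $\gamma$ of $w$, fixed points included, an index $j(\gamma)\in\gamma$ and a character $\eta_\gamma\in X(\sigma_{j(\gamma)})$ which agrees with $\eta^{|\gamma|}$ on $\units$.
\end{itemize}
These data can be read from the parameters $\varphi_{\sigma_j}$.

\begin{prop}
\label{prop:char0}
A $K$-character $\chi$ of $F^\times$ is trivial on $H_\fs$ if and only if $\chi\in\bigcap_jX(\varphi_{\sigma_j})$ and, for every symmetry,
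$$\prod_\gamma\langle\chi,\eta_\gamma\rangle_{\varphi_{\sigma_{j(\gamma)}}}^{\,m_{j(\gamma)}}=1 .$$
When $D=F$, these relations always hold.
\end{prop}

\begin{proof}
Put $E=\End_{L'}(\sigma)$. The group $F^\times=L/L'$ acts on $E$ through a finite quotient. So $E$ is the direct sum of the lines spanned by the $T_\chi=\bigotimes_jT_{\chi,j}$, for $\chi\in\bigcap_jX(\sigma_j)$.

Represent each $w\in N_G(L)/L$ in $G'$ by a permutation matrix times an element of $Z(L)$. Consider all the isomorphisms $T:w\sigma\otimes\psi\otimes\eta\to\sigma$, where $\psi$ is unramified and $\eta$ is a character of $F^\times$. We view them as operators on the space of $\sigma$. They include the $T_\chi$, and they permute the $L'$-isotypic components. By Lemma \ref{lem:clifford}(2), some $T$ maps one component to another if and only if the two define the same inertial class of $G'$. The elements of $E$ which commute with every $T$ therefore form the algebra of functions on $\Omega(\fs)\cong F^\times/H_\fs$. This identification is $F^\times$-equivariant. Hence $\chi$ is trivial on $H_\fs$ if and only if $T_\chi$ exists and commutes with every $T$.

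Each $T$ is a tensor product of isomorphisms $T_j:\sigma_j\otimes\psi_j\eta\to\sigma_{w(j)}$, followed by a permutation of the factors. By Schur's lemma, $T_jT_{\chi,j}T_j^{-1}=c_jT_{\chi,w(j)}$ for scalars $c_j$, and $TT_\chi T^{-1}=(\prod_jc_j)T_\chi$. The composite of the $T_j$ around a cycle $\gamma$ is an operator $T_{\eta_\gamma}$ on $\sigma_{j(\gamma)}$, where $\eta_\gamma=\eta^{|\gamma|}\prod_{j\in\gamma}\psi_j$. So $\prod_{j\in\gamma}c_j=\langle\eta_\gamma,\chi\rangle_{\sigma_{j(\gamma)}}$. Every symmetry arises from some $T$, as we see by changing one $\psi_j$ in each cycle. We conclude by Proposition \ref{prop:param}(3). The last assertion holds because each factor of the product is a $d$-th root of unity.
\end{proof}

\subsection{The formula and its consequences}

We use the notations $r_i,\varphi_i,\iota_i,f_i,s_i,a_i,g_i,v_i$ and $S_\fb$ of Section \ref{sec:main}, where $\varphi_i$ is the parameter of the $\ell$-regular lift $\tilde\tau_i$. Let $\GL_{m_i}(D)$ be the group of $\tau_i$.

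\begin{thm}
\label{thm:formula}
The group $S_\fb$ is given by Proposition \ref{prop:char0} applied to $\tilde\fb$, and $H_\fb\subset N_\fb$. A character $\chi\in S_\fb$ is trivial on $N_\fb$ if and only if $g_i$ divides $v_i(\chi)$ for every $i$.
\end{thm}

\begin{proof}
The first sentence follows from Proposition \ref{prop:equal}. Let $\chi\in S_\fb$, and let $\fs=[L,\sigma]$ reduce to $\fb$. We first show that
\begin{equation}
\label{eq:test}
\chi\text{ is trivial on }H_\fs\iff\sigma^0\otimes\chi\cong\sigma^0 .
\end{equation}
By Lemma \ref{lem:orbit}(2), $\sigma^0$ is induced from some $L^0_U$ with $U\subset H_\fs$. This gives the direct implication. Conversely, suppose that $\sigma^0\otimes\chi\cong\sigma^0$, and put $U=\units\cap\ker\chi$. The eigenspaces of an intertwining operator show that $\sigma^0$ is induced from $L^0_U$. By Lemma \ref{lem:orbit}, an $H_\fs$-orbit in $\Omega(\fb)$ is then contained in a $U$-orbit. So $H_\fs\subset UH_\fb\subset\ker\chi$.

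The right side of (\ref{eq:test}) can be tested on each tensor factor of $\sigma$. By Proposition \ref{prop:param}(2) and (\ref{eq:degree}), each factor is an unramified twist of a representation $\sigma_\xi$ attached to some $\iota_i$, where the order $N$ of $\xi|_{I_\alpha}$ satisfies $\ord_N(q^{f_is_i})\leq r_i$. This inequality means that $N$ divides $\ell^{a_i}$. Conversely every such $\sigma_\xi$ is a factor of some $\sigma$, as we can complete it with lifts $\tilde\tau_j$ of the remaining factors of $\tau$.

Fix $i$ and $\xi$, and put $\delta=\ord_N(q)$. By (\ref{eq:test}) for $\tilde\fb$ and Lemma \ref{lem:shift}, $f_i$ divides $m_iv_i(\chi)$. By (\ref{eq:inertia}),
$$\iota_i\otimes\xi\otimes\chi\cong\mathrm{Fr}^u(\iota_i\otimes\xi)\iff u\equiv v_i(\chi)\bmod f_i\ \text{ and }\ u\equiv0\bmod\delta .$$
These congruences have a solution if and only if $\gcd(f_i,\delta)$ divides $v_i(\chi)$. For any solution $u$, both $f_i$ and $\delta$ divide $m_iu$. So the size $\lcm(f_i,\delta)$ of the orbit of $\iota_i\otimes\xi$ divides $m_\xi u$. By Lemma \ref{lem:shift}, we have $\sigma_\xi^0\otimes\chi\cong\sigma_\xi^0$ if and only if $\gcd(f_i,\delta)$ divides $v_i(\chi)$. The condition for $N=\ell^{a_i}$ implies all the others, and it says that $g_i$ divides $v_i(\chi)$.
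\end{proof}

The next lemma produces classes for which $v\neq0$, in both the tame and the wild case.

\begin{lem}
\label{lem:exist}
Let $t\neq\ell$ be a prime dividing $q(q-1)$. There is an irreducible representation $\varphi$ of $W_F$ of dimension $t$, whose restriction to $I$ contains an $\ell$-regular character $\iota$, and a character $\chi\in X(\varphi)$ with $\iota\otimes\chi=\mathrm{Fr}\,\iota$.
\end{lem}

\begin{proof}
Let $E/F$ be unramified of degree $t$. We construct a character $\iota$ of $\mathfrak{o}_E^\times$, of order a power of $t$, such that $\mathrm{Fr}\,\iota/\iota$ is non-trivial and fixed by $\mathrm{Fr}$.

If $t$ divides $q-1$, let $t^c$ be the $t$-part of $q-1$. Since $t^{c+1}$ divides $q^t-1$, we can take a character of $\mathbb{F}_{q^t}^\times$ of order $t^{c+1}$. If $t=p$, choose $z\in\mathbb{F}_{q^p}$ with $z^q-z=1$, a uniformiser $\varpi_F$ of $F$, and a non-trivial character $\theta$ of $\mathbb{F}_p$. We take $\iota$ trivial on the roots of unity of order prime to $p$, with $\iota(1+\varpi_Fx)=\theta(\mathrm{Tr}_{\mathbb{F}_{q^p}/\mathbb{F}_p}(z\bar x))$.

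By class field theory, $\iota$ is an $\ell$-regular character of $I$ whose Frobenius orbit has size $t$. Let $\varphi$ be irreducible and contain $\iota$. The character $\mathrm{Fr}\,\iota/\iota$ extends to a character $\chi$ of $W_F$, and $\varphi\otimes\chi$ is an unramified twist of $\varphi$. After an unramified change of $\chi$, we have $\chi\in X(\varphi)$.
\end{proof}

By Lemma \ref{lem:lift}, an unramified twist of $\varphi$ is the parameter of the $\ell$-regular lift of a supercuspidal $k$-representation. We denote this $k$-representation by $\tau_\varphi$.

\begin{cor}
\label{cor:criterion}
Let $e=\ord_\ell(q)$. Some block of $\Rep_k(\SL_n(F))$ contains more than one inertial supercuspidal class if and only if $e\leq n$ and $\gcd\big(e,n,q(q-1)\big)>1$.
\end{cor}

\begin{proof}
By Theorems \ref{thm:blocks} and \ref{thm:formula}, such a block exists if and only if $v\neq0$ for some $\fb$.

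Suppose that $v_i(\chi)\not\equiv0\bmod g_i$. We may assume that the order of $\chi$ is a power of a prime $t$. Then $t$ divides $g_i$, and so $a_i\geq1$. A character of $\ell$-power order is trivial on $I^\ell$, so $t\neq\ell$ by (\ref{eq:inertia}). As $\ord_{\ell^{a_i}}(q)$ is $e$ times a power of $\ell$, the prime $t$ divides $e$. It divides $q(q-1)$ because $\chi$ is ramified. Taking determinants gives $\chi^{\dim\varphi_j}=1$ for all $j$, so $t$ divides $n$. Finally $e\leq f_i\,\ord_\ell(q^{f_i})\leq f_ir_i\leq n$.

Conversely, let $e\leq n$, and let $t$ be a prime dividing $e$, $n$ and $q(q-1)$. Then $t\neq\ell$, since $e$ divides $\ell-1$. Take $\varphi$ and $\chi$ as in Lemma \ref{lem:exist}, and let $\fb$ be the class of $\tau_\varphi^{\otimes n/t}$. We have $f=t$ and $\ord_\ell(q^t)=e/t\leq n/t$. So $a\geq1$, $g=t$ and $v(\chi)=1$.
\end{proof}

\begin{ex}
\label{ex:final}
Let $F$ be arbitrary and $\ell$ odd, and take $\varphi$ as in Lemma \ref{lem:exist} with $t=2$.
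\begin{enumerate}
\item Let $d$ be odd. Then $\tau_\varphi$ is a representation of $\GL_2(D)$, and its restriction to $\SL_2(D)$ has four non-isomorphic constituents. They lie in two blocks if $\ell$ divides $q^d+1$, and in four blocks otherwise.
\item Let $D=F$, and suppose that $\ell$ divides $q^2+1$. Put $M=\GL_2(F)\times\GL_2(F)$, and let $\tau'$ be a constituent of $(\tau_\varphi\otimes\tau_\varphi)|_{M'}$. The block of $\Rep_k(M')$ containing $\tau'$ is a single $M'$-inertial class, but the block of $\Rep_k(\SL_4(F))$ containing $[M',\tau']$ consists of two $\SL_4(F)$-inertial classes.
\end{enumerate}
\end{ex}

\begin{proof}
The group $X(\varphi)$ contains the unramified quadratic character and the ramified quadratic character $\chi$. Its order is at most $(\dim\varphi)^2$, so it is $4$. We have $f=2$ and $v(\chi)=1$.

In (1) we have $m=2$, $s=d$ and $r=1$. The commutators on $\varphi$ are $\pm1$, so $S_\fb=X(\varphi)$ by Proposition \ref{prop:char0}. We have $g=2$ if and only if $\ell$ divides $q^{2d}-1$ and $\ord_\ell(q)$ is even, that is, if and only if $\ell$ divides $q^d+1$.

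In (2) we have $\ord_\ell(q)=4$, and $S_\fb=X(\varphi)$ both for $G=M$ and for $G=\GL_4(F)$. For $G=M$ there are two indices, with $r_i=1$. Since $\ord_\ell(q^2)=2$, we get $a_i=0$ and $g_i=1$. For $G=\GL_4(F)$ there is one index, with $r=2$. So $a\geq1$ and $g=2$, and $v$ is surjective.
\end{proof}

For $D=F=\mathbb{Q}_5$ and $\ell=3$, part (1) recovers the example of \cite{C2}. Since $q^2+1$ always has an odd prime factor, part (2) gives for every $F$ a prime $\ell$ for which the blocks of $\SL_4(F)$ are not given by the conjugacy classes of supercuspidal blocks of its Levi subgroups.

\end{document}
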